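\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Locally tree-like expander digraphs with no nontrivial eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The oriented Kesten--McKay law and the directed Alon--Boppana bound were recently proved for random regular digraphs. We show that neither follows from local convergence to the tree together with expansion. For every $d\ge 8$ divisible by four, we construct locally tree-like $d$-regular digraphs whose second singular value is $O(\sqrt d)$ and whose eigenvalues are exactly $d,0,\dots,0$. We also construct expanders of arbitrarily large girth whose nontrivial eigenvalues are bounded independently of the degree. The main tool is a family of covering maps which remove short cycles, preserve expansion, and add only the eigenvalue zero.
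\end{abstract}

\maketitle

\section{Introduction}

Much of the spectrum of a large undirected graph can be read off from its local structure. If a sequence of $d$-regular graphs has few short cycles, then its eigenvalues follow the Kesten--McKay law \cite{McKay}. Moreover, the second eigenvalue of any large $d$-regular graph is at least $2\sqrt{d-1}-o(1)$, by the Alon--Boppana bound \cite{Nilli}.

For directed graphs the adjacency matrix is not normal, and much less is known. Let $G$ be a digraph on $n$ vertices in which all in-degrees and out-degrees equal $d$. Let $A_G$ be its adjacency matrix, let $J$ be the all-ones matrix, and set
\[
\bar A_G:=A_G-\frac dn J,\qquad \rho(G):=\text{spectral radius of }\bar A_G,\qquad s(G):=\|\bar A_G\|.
\]
Thus $\rho(G)$ is the largest modulus of a nontrivial eigenvalue, and $s(G)$ is the second singular value. A sequence of $d$-regular digraphs is a family of \emph{expanders} if $s(G)/d$ stays bounded away from $1$. It is \emph{locally tree-like} if, for each $R$, the proportion of vertices whose $R$-neighborhood is a tree tends to $1$; here directions are ignored.

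When $G$ is uniformly random and $d$ is fixed, He and Huang \cite{HH} recently proved that the empirical spectral measure $\mu_G$ of $A_G$ converges in probability to the \emph{oriented Kesten--McKay law}
\begin{equation}\label{eq:okm}
d\mu_d(z)=\frac{d^2(d-1)}{\pi(d^2-|z|^2)^2}\,\mathbf 1_{\{|z|<\sqrt d\}}\,d^2z .
\end{equation}
This had been conjectured by Bordenave and Chafa\"{\i} \cite{BCh}. It implies the directed Alon--Boppana bound $\rho(G)\ge\sqrt d-o(1)$ for random $G$, which matches the upper bound of Coste \cite{Coste}.

Some hypothesis on $G$ is needed for either statement. The standard obstruction is the de Bruijn digraph, whose vertices are the words of length $k$ in $d$ letters and whose edges are
\[
x_1x_2\cdots x_k\longrightarrow x_2\cdots x_kc .
\]
All of its nontrivial eigenvalues vanish \cite{DT}. However, it is very unlike a random digraph: every edge lies on a $4$-cycle, and $s(G)=d$. This leaves the following question.

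\begin{question}\label{q:main}
Does every locally tree-like sequence of $d$-regular expander digraphs obey the oriented Kesten--McKay law? Does it at least satisfy $\rho(G)\ge\sqrt d-o(1)$?
\end{question}

We show that the answer to both parts is no.

\subsection{A sample of the results}
The next theorem collects three special cases of our main result, Theorem \ref{thm:main}. Girth always refers to the underlying undirected graph.

\begin{theorem}\label{thm:sample}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}[(i)]
\item (zero spectrum) For every $d\ge8$ divisible by $4$, there is a locally tree-like sequence of $d$-regular digraphs $G_j$ with $s(G_j)\le C\sqrt d$ whose eigenvalues are $d,0,\dots,0$.
\item (large girth) For the same values of $d$, there is a sequence of $d$-regular digraphs $G_j$ with girth tending to infinity and $s(G_j)\le C\sqrt d$ such that $\mu_{G_j}\to\delta_0$ weakly.
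\item (large girth and small radius) For every $\delta>0$ there is a constant $K_\delta$ such that, for infinitely many $d$, there is a sequence of $d$-regular digraphs $G_j$ with girth tending to infinity, $s(G_j)\le\delta d$ and $\rho(G_j)\le K_\delta$.
\end{enumerate}
\end{theorem}

The bound on $s(G_j)$ in (i) and (ii) has the best possible order, because the Frobenius norm of $\bar A_G$ gives $s(G)^2\ge d-d^2/n$. The digraphs in (i) cannot have large girth, since $\tr A_G=d$ forces them to have loops. On these digraphs, simple random walk is \emph{exactly} uniform after at most $\log_2n$ steps, where $n$ is the number of vertices.

\subsection{Contribution and comparison with earlier results}
Question \ref{q:main} is implicit in the recent work on lower bounds for non-normal adjacency matrices. Parzanchevski \cite{Par} proved an Alon--Boppana theorem for \emph{almost-normal} families, whose adjacency matrices are unitarily block diagonal with blocks of bounded size. Bordenave and Zhu \cite{BZ} proved the sharp lower bound for the directed configuration model. They point out that no general bound is available, and cite the de Bruijn digraphs as the obstruction. The theorem of He and Huang \cite{HH} rests on least singular value estimates which use the randomness of the graph in an essential way. We are not aware of an earlier family of locally tree-like expanders which violates \eqref{eq:okm}. Theorem \ref{thm:sample} shows that local convergence and a singular value bound of optimal order cannot replace randomness in these results.

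The difficulty comes from expansion. The usual way to produce a nilpotent matrix is to cut every directed cycle, as when one entry is deleted from a cyclic shift to form a Jordan block. In an expander, no set of $o(n)$ edges meets all directed cycles. Indeed, an acyclic ordering of the remaining digraph would give a balanced cut with only $o(n)$ edges in one direction. We therefore place a cyclic shift on the Fourier side of a covering map, and cut it there.

Our results have two limitations. We treat only degrees divisible by four. We also do not reach the Ramanujan value $s(G)\le2\sqrt{d-1}+o(1)$, and we do not know whether that stronger hypothesis, or strong convergence in the sense of \cite{BCo}, changes the answer to Question \ref{q:main}.

\subsection{Organization}
Section \ref{sec:tools} fixes notation, states the tools, and outlines the argument. Each of the next three sections establishes one property. Section \ref{sec:base} constructs expanders with no nontrivial eigenvalues, and Sections \ref{sec:switch} and \ref{sec:cover} remove two different kinds of short cycles. Section \ref{sec:main} contains the main theorem and a consequence for determinants. Two auxiliary lemmas are proved in the appendix.

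\section{Notation, definitions, and tools}\label{sec:tools}

\subsection{Notation}
Digraphs may have loops and parallel edges, and $A_G(x,y)$ is the number of edges from the \emph{tail} $x$ to the \emph{head} $y$. For a $d$-regular digraph on $n$ vertices and $j\ge 1$, we have $\bar A_G^j=A_G^j-(d^j/n)J$. We write $2H$ for the digraph obtained from $H$ by replacing each edge $e$ with two parallel copies $(e,0)$ and $(e,1)$.

A \emph{walk} may use edges in either direction, and it is \emph{directed} if it uses all of them forwards. Its \emph{displacement} is the number of forward steps minus the number of backward steps. A closed walk is \emph{balanced} if its displacement is zero. A \emph{cycle} is a closed walk of positive length which repeats no edge or vertex, apart from its endpoints. By splitting at repeated vertices, one sees that every unbalanced closed walk contains an unbalanced cycle.

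The \emph{layered graph} $\tilde G$ has vertex set $V(G)\times\mathbb Z$. It has an edge $(e,t)$ from $(x,t)$ to $(y,t+1)$ for each edge $e\colon x\to y$ of $G$ and each $t\in\mathbb Z$. The girth of $\tilde G$ is called the \emph{layered girth} of $G$, and it is at least $2$. A balanced cycle in $G$ lifts to a cycle of the same length in $\tilde G$.

A \emph{$D$-sheeted cover} is a $D$-to-one map of digraphs which is bijective on the outgoing edges, and on the incoming edges, at each vertex. A \emph{signing} is a function $w$ from the edges to $\F_2$, and its matrix is
\[
A_w(x,y):=\sum_{e\colon x\to y}(-1)^{w(e)}.
\]
A signing and its pullback to a cover are denoted by the same letter.

We write $\|\cdot\|$ for the operator norm. We often use Schur's test: $\|B\|^2$ is at most the largest absolute row sum of $B$ times the largest absolute column sum. The letter $C$ denotes an absolute constant which may change from line to line.

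Throughout, $r\ge2$ is an integer, $q\ge2$ is a power of two, and
\[
d:=2qr,\qquad X_k:=\{0,\dots,q-1\}^k .
\]
Elements of $X_k$ are viewed as words. Statements about large $k$ are made with all other parameters fixed.

\subsection{Tools}
We use four known results. The first is Spencer's theorem in its rounding form.

\begin{theorem}[Spencer \cite{Sp}]\label{thm:spencer}
If $W$ is an $N\times N$ matrix with entries in $[-1,1]$ and $p\in[0,1]^N$, then some $x\in\{0,1\}^N$ satisfies $\|W(x-p)\|_\infty\le C\sqrt N$.
\end{theorem}

In the next two statements, $T$ is an $n\times n$ zero-one matrix with all row and column sums equal to $r$. Equivalently, $T$ is an $r$-regular bipartite graph.

\begin{theorem}[Marcus, Spielman and Srivastava \cite{MSS}]\label{thm:mss}
The nonzero entries of $T$ can be given signs so that the resulting matrix has norm at most $2\sqrt{r-1}$.
\end{theorem}

\begin{theorem}[Agarwal, Chandrasekaran, Kolla and Madan \cite{ACKM}, bipartite case]\label{thm:ackm}
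Suppose that $\|T-\frac rnJ\|\le\lambda$, where $\lambda\ge\sqrt r$, and that $n$ is sufficiently large in terms of $r$. Give the nonzero entries of $T$ independent uniform signs. The resulting matrix has norm at most $C\lambda$ with probability at least $1-e^{-c_0n/r^2}$, where $c_0>0$ is an absolute constant.
\end{theorem}

\begin{theorem}[Lov\'asz local lemma, {\cite[Lemma 5.1.1]{AS}}]\label{thm:lll}
Let $x\in[0,1)$. Suppose that each of $N$ events has probability at most $x(1-x)^\Gamma$ and is mutually independent of all but at most $\Gamma$ of the others. Then none of them occurs with probability at least $(1-x)^N$.
\end{theorem}

The first three results yield the following two lemmas, which are proved in Appendix \ref{app}.

\begin{lemma}[Triangular expanders]\label{lem:tower}
For all large $k$ there are permutations $\sigma_1,\dots,\sigma_r$ of $X_k$ with the following properties.
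\begin{enumerate}[(i)]
\item If two words first differ in position $p$, then so do their images under each $\sigma_i$.
\item The matrix $T_k(x,y):=|\{i:\sigma_ix=y\}|$ has entries in $\{0,1\}$, and $\|T_k-rq^{-k}J\|\le C\sqrt r$.
\end{enumerate}
\end{lemma}

We fix such permutations for each large $k$. Let $E_{x,y}$ denote the matrix unit.

\begin{lemma}[Random signs with matrix coefficients]\label{lem:signs}
There is $c=c(q,r)>0$ such that the following holds for all $k\ge k_0(q,r)$. For $x\in X_k$ and $1\le i\le r$, let $U_{x,i}$ be an $m\times m$ matrix of norm at most $1$, and let the $h(x,i)$ be independent uniform elements of $\F_2$. Then
\[
\Prob\Big(\Big\|\sum_{x,i}(-1)^{h(x,i)}E_{x,\sigma_ix}\otimes U_{x,i}\Big\|>C\sqrt r\Big)\le m\,e^{-cq^k}.
\]
\end{lemma}

The norm bound in Lemma \ref{lem:signs} does not depend on $m$. This will keep the expansion from deteriorating as the girth grows.

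\subsection{Outline of the method}
We begin by inserting the permutations $\sigma_i$ into the de Bruijn shift. This gives an expander $H_k$ with no nontrivial eigenvalues. It has many short balanced cycles, but only boundedly many short unbalanced ones. When large girth is required, we remove the latter by a perturbation of bounded rank.

The main step removes the balanced cycles from $2H_k$. We pass to a cover with fiber $\F_2^m$ in which each edge acts by an affine map $v\mapsto Mv+f(e)$. The matrix $M$ permutes the nontrivial characters of $\F_2^m$ in a single cycle. The new part of the adjacency matrix is therefore a cyclic shift whose weights are signed adjacency matrices of the base, and we may prescribe $m$ consecutive weights. If some consecutive weights have product zero, then every new eigenvalue is zero.

To keep the expansion, all $2^m-1$ weights must have small norm, and the weights which we do not prescribe come from linear combinations of the prescribed signings. We therefore use products which remain zero when each factor is multiplied entrywise by its own independent random signs. The parallel edges of $2H_k$ provide such a product. We show that every cover in the construction inherits one, so the step can be repeated.

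\subsection{Related works}
The measure \eqref{eq:okm} is the Brown measure of a sum of $d$ free Haar unitaries \cite{HL}. Basak and Dembo \cite{BD} proved that it is the limit for sums of independent Haar unitary or orthogonal matrices. For the spectral edge of sparse directed Erd\H{o}s--R\'enyi graphs, see \cite{CZ}. Relations between edge expansion and the spectral gap of nonreversible chains are studied in \cite{MS}. For residual chains of groups, limiting eigenvalue distributions were studied by Boschheidgen \cite{Bos}, and Kammeyer \cite{Kam} recently disproved the determinant approximation conjecture.

Several ingredients below have a history. The description of covers through signings comes from Bilu and Linial \cite{BL} and, for abelian covers, from \cite{ACKM}. Alternating an expander step with a step on one coordinate recalls the zig-zag product \cite{RVW}. Other modifications of de Bruijn digraphs with the same spectrum appear in \cite{DF}. Our covers are built from linear feedback shift registers of maximal period \cite{Gol}. The use of traces and normal families in Section \ref{sec:switch} follows Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG}.

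\section{Expanders with no nontrivial eigenvalues}\label{sec:base}

\begin{definition}[Twisted de Bruijn digraph]
Let $\sigma_1,\dots,\sigma_r$ be the permutations of $X_{k-1}$ from Lemma \ref{lem:tower}. The digraph $H_k$ has vertex set $X_k$ and edges
\begin{equation}\label{eq:edge}
bx\longrightarrow\sigma_i(x)\,c\qquad(x\in X_{k-1},\ 1\le i\le r,\ 0\le b,c<q).
\end{equation}
\end{definition}

In words, one deletes the first letter, applies some $\sigma_i$, and appends a letter. The digraph $H_k$ is $qr$-regular.

\begin{theorem}\label{thm:base}
For all large $k$, the matrix $A=A_{H_k}$ has the following properties.
\begin{enumerate}[(i)]
\item (expansion) $s(H_k)\le Cq\sqrt r$.
\item (path counts) For $0\le j\le k$, every entry of $A^j$ is at most $r^j$. Moreover $A^k=r^kJ$, and hence $\bar A^k=0$.
\item (few unbalanced walks) For each $g$, the number of unbalanced closed walks of length at most $g$ is bounded by a constant $K=K(g,q,r)$.
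\end{enumerate}
\end{theorem}

\begin{proof}
Define isometries $U,V\colon\mathbb C^{X_{k-1}}\to\mathbb C^{X_k}$ by
\[
(U\phi)(bx)=(V\phi)(xc)=\phi(x)/\sqrt q .
\]
Then $\bar A=qU(T_{k-1}-rq^{1-k}J)V^*$, which gives (i).

Label a forward step $bx\mapsto\sigma_i(x)c$ by $(i,c)$, and a backward step $yc\mapsto b\sigma_i^{-1}(y)$ by $(i,b)$. Suppose that two words first differ in position $p$, and apply the same labeled step to both. By Lemma \ref{lem:tower}(i), after a forward step they first differ in position $p-1$, provided $p\ge2$. After a backward step they first differ in position $p+1$, provided $p\le k-1$.

For (ii), fix a starting word and indices $i_1,\dots,i_j$, where $j\le k$. Take two choices of the appended letters which first differ at step $u$. After step $u$ the two words first differ in position $k$. After step $j$ they first differ in position $k-(j-u)\ge1$. The $q^j$ choices of appended letters therefore lead to distinct words, and when $j=k$ they lead to every word exactly once. Summing over $i_1,\dots,i_j$ proves (ii).

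For (iii), fix a sequence of $\ell\le g$ labeled steps with displacement $m\ne0$, and let $\Phi\colon X_k\to X_k$ be their composition. If two words first differ in a position $p$ with $\ell<p\le k-\ell$, then their images first differ in position $p-m\neq p$. They cannot both be fixed by $\Phi$. A fixed point of $\Phi$ is thus determined by its first $\ell$ and last $\ell$ letters. There are $(2qr)^\ell$ sequences of $\ell$ labeled steps, so we may take $K=g(2qr)^gq^{2g}$.
\end{proof}

\section{Removing unbalanced cycles}\label{sec:switch}

This section is needed only for the results on large girth. Removing the directed cycles changes the traces of $A$, so it must create nonzero eigenvalues. The next theorem keeps them small.

\begin{theorem}\label{thm:switch}
Fix $g\ge2$ and $\eps>0$. For all large $k$, one can delete some edges of $H_k$ and add some \emph{new} edges so that the result is a $qr$-regular digraph $H_k'$ with the following properties.
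\begin{enumerate}[(i)]
\item $H_k'$ has no unbalanced cycle of length at most $g$.
\item The new edges split into two classes. No two edges of the first class share a head, and no two edges of the second share a tail.
\item $s(H_k')\le Cq\sqrt r$.
\item $\rho(H_k')\le r+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the set of edges of $H_k$ which lie on an unbalanced cycle of length at most $g$. By Theorem \ref{thm:base}(iii), $|F|$ is bounded independently of $k$. Let $R=R_k$ satisfy $g\le R\le k$ and tend to infinity slowly.

For each $f\in F$ choose \emph{partner} edges $f_1,\dots,f_g$. We require that all partners are at distance more than $R$ from each other and from $F$, and that no partner lies on a directed closed walk of length at most $R$. For fixed $R$ and large $k$ this is possible, by Theorem \ref{thm:base}(iii) and because the degrees are bounded. It is therefore possible if $R_k$ grows slowly enough.

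Put $f_0=f_{g+1}=f$. For $0\le v\le g$, replace $f_v$ by a new edge from the tail of $f_v$ to the head of $f_{v+1}$. All degrees are preserved. Property (ii) holds, with the classes $v<g$ and $v=g$.

\emph{Short closed walks.} Regard the endpoints of all edges of $F$ as one region, and the endpoints of each partner as a further region. After each region is contracted to a point, the new edges form $|F|$ directed cycles of length $g+1$ which meet only at the first region. Distinct regions are more than $R$ apart in $H_k$. Hence, along any closed walk of length at most $R$ in $H_k'$, the new edges that are used form a closed walk in this contracted graph.

A cycle of length at most $g$ repeats no edge, so it cannot use a new edge at all. It is then a cycle of $H_k$ which avoids $F$, and so it is balanced. This proves (i).

A directed closed walk of length at most $R$ cannot use a new edge either. If it did, it would enter the region of some partner at the head of that partner and leave at its tail. The part in between, together with the partner, would be a directed closed walk of length at most $R$ in $H_k$.

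Write $A$ and $A'$ for the adjacency matrices of $H_k$ and $H_k'$. For $j\le R$, we have shown that $\tr A^j-\tr A'^j$ counts the directed closed walks of length $j$ in $H_k$ which use an edge of $F$. By Theorem \ref{thm:base}(ii), $\tr A^j=(qr)^j$, and
\begin{equation}\label{eq:traces}
|\tr\bar A'^j|=|\tr A'^j-\tr A^j|\le j|F|r^{j-1}\qquad(1\le j\le R).
\end{equation}

\emph{Expansion.} By (ii) and Schur's test, the matrix of the new edges has norm at most $2\sqrt{qr}$. The matrix of the deleted edges is entrywise at most a submatrix of $A$ of bounded size, so its norm is at most $s(H_k)+o(1)$. This proves (iii).

\emph{Spectral radius.} List the deleted edges as $x_u\to y_u$ and their replacements as $x_u\to y_u'$, for $1\le u\le m=(g+1)|F|$. Then $\bar A'=\bar A+PQ^{\mathrm T}$, where $P$ has columns $\mathbf 1_{x_u}$ and $Q$ has columns $\mathbf 1_{y_u'}-\mathbf 1_{y_u}$. Since $\bar A^k=0$ and $Q^{\mathrm T}J=0$,
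\[
p_k(t):=\det(I-t\bar A')=\det\Big(I_m-\sum_{j=0}^{k-1}t^{j+1}Q^{\mathrm T}A^jP\Big).
\]
The entries of $Q^{\mathrm T}A^jP$ have modulus at most $r^j$, and $m$ is bounded. The polynomials $p_k$ therefore form a normal family on the disk $|t|<1/r$.

Let $p$ be a locally uniform limit of a subsequence. Near the origin,
\[
\log p_k(t)=-\sum_{j\ge1}\frac{t^j}{j}\tr\bar A'^j .
\]
By \eqref{eq:traces}, the Taylor coefficients of $\log p$ are $O(r^j)$. Hence $\log p$ extends analytically to $|t|<1/r$, and $p$ has no zeros there. It follows that $p_k$ has no zeros in $|t|\le1/(r+\eps)$ for large $k$, which is (iv).
\end{proof}

\section{Removing balanced cycles}\label{sec:cover}

In this section $H$ is either $H_k$ or the digraph $H_k'$ of Theorem \ref{thm:switch}, and $n:=q^k$.

\begin{theorem}\label{thm:cover}
Fix $g\ge2$. There is an integer $D\ge2^{g-1}$, independent of $k$, such that for all large $k$ the digraph $2H$ has a $D$-sheeted cover $G$ with the following properties.
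\begin{enumerate}[(i)]
\item The layered girth of $G$ is greater than $g$.
\item $s(G)\le Cq\sqrt r$, where $C$ does not depend on $g$.
\item $\bar A_G$ is unitarily equivalent to $\bar A_{2H}\oplus Z$, where $Z^k=0$.
\end{enumerate}
\end{theorem}

\subsection{Required tools}
Define a random signing $h$ of $H$ as follows. Choose independent uniform bits $h(x,i)$. Give the value $h(x,i)$ to all edges of the form \eqref{eq:edge} which are present in $H$, and give the value $0$ to any new edges. We call $h$ a \emph{standard random signing}, and we pull it back to $2H$ and its covers. In particular, it agrees on the two copies of each edge.

\begin{lemma}\label{lem:gap}
There are $\lambda=Cq\sqrt r$ and $c=c(q,r)>0$ such that the following holds for all large $k$. We have $s(2H)\le\lambda$. Moreover, for every $D$-sheeted cover $Y$ of $2H$ and every signing $w$ of $Y$,
\[
\Prob(\|A_{w+h}\|>\lambda)\le qDe^{-cn}.
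\]
\end{lemma}

\begin{proof}
The first claim follows from Theorems \ref{thm:base}(i) and \ref{thm:switch}(iii).

By Theorem \ref{thm:switch}(ii) and Schur's test, the edges of $Y$ above new edges contribute a matrix of norm at most $4\sqrt{qr}$ to $A_{w+h}$. For the remaining edges, group the rows according to the last $k-1$ letters of the underlying word, and the columns according to the first $k-1$ letters. Their contribution then takes the form
\[
\sum_{x\in X_{k-1}}\sum_{i=1}^r(-1)^{h(x,i)}E_{x,\sigma_ix}\otimes U_{x,i}.
\]
Here each $U_{x,i}$ is a deterministic $qD\times qD$ matrix whose absolute row and column sums are at most $2q$. Apply Lemma \ref{lem:signs} to the matrices $U_{x,i}/2q$.
\end{proof}

\begin{definition}[Annihilating word]
Let $Y$ be a cover of $2H$. Signings $w_0,\dots,w_{\kappa-1}$ of $Y$ form an \emph{annihilating word} of length $\kappa$ if
\[
A_{w_{\kappa-1}+h_{\kappa-1}}\cdots A_{w_1+h_1}A_{w_0+h_0}=0
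\]
for \emph{all} signings $h_0,\dots,h_{\kappa-1}$ pulled back from $H$.
\end{definition}

The digraph $2H$ has an annihilating word of length one, namely $w_0(e,u)=u$, because the two copies of each edge cancel. The next lemma is the inductive step.

\begin{lemma}\label{lem:step}
Fix $D,\kappa\ge1$ and $\ell\ge2$. There is $m\ge1$, independent of $k$, such that the following holds for all large $k$. Let $Y$ be a $D$-sheeted cover of $2H$ with layered girth at least $\ell$ and with an annihilating word of length $\kappa$. Then $Y$ has a $2^m$-sheeted cover $Y'$ such that
\begin{enumerate}[(i)]
\item $\bar A_{Y'}$ is unitarily equivalent to $\bar A_Y\oplus Z$, where $Z^{2^m+\kappa}=0$ and $\|Z\|\le\lambda$;
\item $Y'$ has an annihilating word of length $2^m\kappa$;
\item $Y'$ has layered girth at least $\ell+1$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:step}}
Put $\Gamma:=\ell^2(2d)^\ell$, and let $c$ be as in Lemma \ref{lem:gap}. Choose an integer $L$ such that
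\begin{equation}\label{eq:L}
2^{1-L}\Gamma\le\tfrac12,\qquad 2^{2-L}D(2d)^\ell\le\tfrac c2,
\end{equation}
and set $m:=\kappa+L\ell$.

Let $M$ be an $m\times m$ matrix over $\F_2$ whose characteristic polynomial is primitive. Then $\xi\mapsto\xi M$ permutes the nonzero row vectors in a single cycle. Fix a row vector $\xi_0\ne0$. The vectors $\xi_0M^j$ with $0\le j<m$ form a basis.

\emph{The cover.} Let $w_0,\dots,w_{\kappa-1}$ be the annihilating word of $Y$. Define independent random signings $f_0,\dots,f_{m-1}$ of $Y$ as follows:
\begin{itemize}
\item for $j<\kappa$, put $f_j:=w_j+h_j$, where $h_j$ is a standard random signing;
\item for $j\ge\kappa$, let $f_j$ be uniform among all signings of $Y$.
\end{itemize}
For each edge $e$, let $f(e)\in\F_2^m$ be the column vector determined by
\[
\xi_0M^jf(e)=f_j(e)\qquad(0\le j<m).
\]
The cover $Y'$ has vertex set $V(Y)\times\F_2^m$. For each edge $e\colon x\to y$ of $Y$ and each $v\in\F_2^m$, it has an edge
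\[
(x,v)\longrightarrow(y,Mv+f(e)).
\]

For a row vector $\xi$, let $\chi_\xi(v):=(-1)^{\xi v}$. We call the space of functions $\phi\otimes\chi_\xi$, with $\phi\in\mathbb C^{V(Y)}$, the \emph{sector} $\xi$. The sectors form an orthogonal decomposition of $\mathbb C^{V(Y')}$. Let $w$ be a signing of $Y$, and let $A_w'$ be the matrix of its pullback to $Y'$. Since $\chi_\xi(Mv+f(e))=(-1)^{\xi f(e)}\chi_{\xi M}(v)$, we have
\begin{equation}\label{eq:sector}
A_w'(\phi\otimes\chi_\xi)=(A_{w+\xi f}\,\phi)\otimes\chi_{\xi M}.
\end{equation}

\emph{The new eigenvalues vanish.} Take $w=0$ in \eqref{eq:sector}. The sector $0$ contains the constants, and $A_{Y'}$ acts on it as $A_Y$. The sum of the other sectors is also invariant. Let $Z$ be the restriction of $A_{Y'}$ to this sum.

Each nonzero sector is carried into the sector $\xi_0$ by fewer than $2^m$ applications of $Z$. The next $\kappa$ applications multiply by
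\[
A_{f_{\kappa-1}}\cdots A_{f_0}=A_{w_{\kappa-1}+h_{\kappa-1}}\cdots A_{w_0+h_0}=0 .
\]
Hence $Z^{2^m+\kappa}=0$ for every outcome of the random choices.

\emph{The cover has an annihilating word.} Split $\{0,\dots,2^m\kappa-1\}$ into $2^m$ consecutive blocks of length $\kappa$, and assign one block to each row vector $\xi$, including $\xi=0$. If $\tau$ is the $t$-th element of the block of $\xi$, where $0\le t<\kappa$, put
\[
w_\tau':=w_t+\xi M^\tau f .
\]
Let $h_\tau'$ be arbitrary signings pulled back from $H$, and apply the matrices $A'_{w_\tau'+h_\tau'}$ in order to a vector in the sector $\xi$. By \eqref{eq:sector}, the vector lies in the sector $\xi M^\tau$ just before step $\tau$. During the block of $\xi$, the two terms $\xi M^\tau f$ cancel, so the vector is multiplied successively by $A_{w_t+h_\tau'}$ for $t=0,\dots,\kappa-1$. This annihilates it. The whole product therefore vanishes on every sector, and (ii) holds for every outcome.

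\emph{Expansion is preserved.} By \eqref{eq:sector}, $\|Z\|=\max_{\xi\ne0}\|A_{\xi f}\|$. For $\xi\ne0$, the signing $\xi f$ is the sum of a nonempty subset of $f_0,\dots,f_{m-1}$. Each $f_j$ has the law of $w+h$, where $h$ is a standard random signing and $w$ is independent of $h$. For $j\ge\kappa$ this holds because the uniform law is translation invariant. The same is then true of $\xi f$. Lemma \ref{lem:gap} and a union bound give
\begin{equation}\label{eq:fail}
\Prob(\|Z\|>\lambda)\le2^mqDe^{-cn}.
\end{equation}

\emph{The girth increases.} The graph $\tilde Y'$ covers $\tilde Y$. A cycle of length at most $\ell$ in $\tilde Y'$ projects to a closed non-backtracking walk in $\tilde Y$. Since $\tilde Y$ has girth at least $\ell$, this walk is a cycle $\gamma$ of length exactly $\ell$.

In layer $t$, use the fiber coordinate $M^{-t}v$. Crossing a lift of $(e,t)$ in either direction adds $M^{-t-1}f(e)$ to this coordinate. The lifts of $\gamma$ can therefore close up only if
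\begin{equation}\label{eq:close}
\sum_{(e,t)\in\gamma}M^{-t-1}f(e)=0 .
\end{equation}
This condition is invariant under translation of the layers. We may thus assume that the least $t$ occurring in $\gamma$ is $0$, so that $0\le t<\ell$ for all its edges. There are at most $Dn(2d)^\ell$ such cycles.

Multiplying \eqref{eq:close} on the left by $\xi_0M^{\kappa+u\ell}$ gives
\begin{equation}\label{eq:bits}
\sum_{(e,t)\in\gamma}f_{\kappa+u\ell-1-t}(e)=0\qquad(u=1,\dots,L).
\end{equation}
Let $B_\gamma$ be the event that \eqref{eq:bits} holds. The $L\ell$ variables in these equations are distinct, and they are independent uniform bits because their indices lie in $[\kappa,m-1]$. Hence $\Prob(B_\gamma)=2^{-L}$.

The event $B_\gamma$ depends only on the bits attached to the edges of $Y$ below $\gamma$. Each edge of $Y$ lies below at most $\ell(2d)^\ell$ of the cycles. So $B_\gamma$ is mutually independent of all but at most $\Gamma$ of the other events. By \eqref{eq:L}, Theorem \ref{thm:lll} applies with $x=2^{1-L}$, and
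\[
\Prob(\text{no }B_\gamma\text{ occurs})\ge(1-x)^{Dn(2d)^\ell}\ge e^{-2xDn(2d)^\ell}\ge e^{-cn/2}.
\]
For large $k$ this exceeds the bound in \eqref{eq:fail}, since $m$ and $D$ do not depend on $k$. Some outcome therefore satisfies both $\|Z\|\le\lambda$ and (iii). \qed

\subsection{Proof of Theorem \ref{thm:cover}}
Start from $Y=2H$, with $D=\kappa=1$, and apply Lemma \ref{lem:step} for $\ell=2,\dots,g$. At each stage, the number of sheets and the length of the annihilating word are independent of $k$. All $g-1$ applications are therefore valid once $k$ is large. The new summands have norm at most $\lambda$, and their nilpotency indices are bounded independently of $k$. Since also $s(2H)\le\lambda$, the theorem follows. \qed

\section{The main theorem and the limiting spectral measure}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $q\ge2$ be a power of two, let $r\ge2$, and put $d=2qr$. Fix $g\ge2$ and $\eps>0$. There are constants $D\ge2^{g-1}$ and $K$ such that, for all large $k$, there are $d$-regular digraphs $G$ and $G'$ on $N=Dq^k$ vertices with
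\[
s(G),\ s(G')\le Cq\sqrt r,
\]
where $C$ is an absolute constant, and with the following properties.
\begin{enumerate}[(i)]
\item $G$ has at most $K$ cycles of length at most $g$, and $A_G^k=(d^k/N)J$. In particular, its eigenvalues are $d,0,\dots,0$.
\item $G'$ has girth greater than $g$, it has at most $N/D$ nonzero eigenvalues, and $\rho(G')\le2r+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ and $G'$ be the covers of $2H_k$ and $2H_k'$ given by Theorem \ref{thm:cover}, where $H_k'$ is constructed with $\eps/2$ in place of $\eps$. The bounds on $s(G)$ and $s(G')$ are Theorem \ref{thm:cover}(ii). The claims about powers and eigenvalues follow from Theorem \ref{thm:cover}(iii), together with Theorems \ref{thm:base}(ii) and \ref{thm:switch}(iv).

By Theorem \ref{thm:cover}(i), every cycle of length at most $g$ in $G$ or $G'$ is unbalanced. It projects to an unbalanced closed walk of the same length in $H_k$ or $H_k'$. In $H_k'$ there is no such walk, by Theorem \ref{thm:switch}(i). In $H_k$ there are boundedly many, by Theorem \ref{thm:base}(iii), and each has at most $2^gD$ lifts to $G$.
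\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
For (i) and (ii), take $q=2$ and $r=d/4$, and let $g\to\infty$. For each $g$, choose $k$ so large that the proportion of vertices of $G$ within distance $g$ of a cycle of length at most $g$ is below $1/g$. The digraphs $G$ give (i). The digraphs $G'$ give (ii), because $D\to\infty$.

For (iii), note that $Cq\sqrt r=Cd/(2\sqrt r)$. Fix $r$ so that this is at most $\delta d$, take $K_\delta=2r+1$, and let $q$ be any power of two with $q\ge2$.
\end{proof}

We finish by restating the failure of \eqref{eq:okm} in terms of determinants. Let $G_j$ be the sequence in Theorem \ref{thm:sample}(i), and let $N_j$ be the number of vertices of $G_j$. By K\"onig's theorem, $A_{G_j}$ is a sum of $d$ permutation matrices. Because $G_j$ is locally tree-like, each nontrivial reduced word in these permutations has $o(N_j)$ fixed points. They thus form a sofic approximation of the free group on generators $u_1,\dots,u_d$. For large $d$, this approximation has a uniform spectral gap. Let $\Delta$ denote the Fuglede--Kadison determinant.

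\begin{corollary}[Determinants]\label{cor:det}
For $0<|z|<\sqrt d$,
\[
\lim_{j\to\infty}\frac1{N_j}\log|\det(A_{G_j}-zI)|=\log|z|<\log\Delta(u_1+\dots+u_d-z).
\]
Moreover, $|\det(A_{G_j}-I)|=d-1$ for every $j$, whereas
\[
\Delta(u_1+\dots+u_d-1)=\frac{d^{d/2}}{(d+1)^{(d-1)/2}}>1 .
\]
\end{corollary}

\begin{proof}
We have $|\det(A_{G_j}-zI)|=|d-z|\,|z|^{N_j-1}$. By \cite[Example 5.5]{HL}, the Brown measure of $u_1+\dots+u_d$ is $\mu_d$. Since $\mu_d$ is rotation invariant,
\[
\log\Delta(u_1+\dots+u_d-z)=\int\log\max\{|z|,|w|\}\,d\mu_d(w).
\]
This exceeds $\log|z|$ when $|z|<\sqrt d$. Integrating \eqref{eq:okm} shows that it equals
\[
\frac12\log d-\frac{d-1}2\log\frac{d^2-|z|^2}{d^2-d},
\]
and setting $z=1$ gives the last claim.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:tower} and \ref{lem:signs}}\label{app}

\subsection{Proof of Lemma \ref{lem:tower}}
First let $q=2$. Put $a:=\lceil\log_2r\rceil$ and $N:=2^a$, so that $r\le N<2r$. Apply Theorem \ref{thm:spencer} to the character table of $\F_2^a$, with every coordinate of $p$ equal to $r/N$. We obtain a subset of $\F_2^a$ whose size is within $C\sqrt N$ of $r$ and whose nontrivial character sums have modulus at most $C\sqrt N$.

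After adding or removing at most $C\sqrt N$ elements, we have a set $\{s_1,\dots,s_r\}$ whose nontrivial character sums have modulus at most $C\sqrt r$. The translations $\sigma_ix:=x+s_i$ of $X_a=\F_2^a$ satisfy (i) and (ii).

Suppose that the permutations have been defined on $X_k$. Theorem \ref{thm:mss} gives signs $(-1)^{\theta(x,i)}$ for the nonzero entries of $T_k$ such that the signed matrix $T_k^\theta$ has norm at most $2\sqrt r$. Define the permutations of $X_{k+1}$ by
\[
\sigma_i(xc):=\sigma_i(x)\,(c+\theta(x,i)).
\]
Property (i) is preserved, and $T_{k+1}$ has entries in $\{0,1\}$. Splitting functions into their even and odd parts in the last letter shows that $T_{k+1}$ is unitarily equivalent to $T_k\oplus T_k^\theta$, with the constants in the first summand. Hence (ii) is preserved with the same constant, provided that this constant is at least $2$.

For $q=2^b$, use the permutations of binary words of length $bk$, and group the letters into blocks of length $b$. \qed

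\subsection{Proof of Lemma \ref{lem:signs}}
Put $n:=q^k$. Let $B$ be the random matrix in the statement, and let
\[
S:=\sum_{x,i}(-1)^{h(x,i)}E_{x,\sigma_ix}.
\]
By Lemma \ref{lem:tower}(ii) and Theorem \ref{thm:ackm}, there are an absolute constant $C_1\ge1$ and a constant $c_1=c_1(r)>0$ such that
\[
\Prob(\|S\|>C_1\sqrt r)\le e^{-c_1n}.
\]
We also have $\|S\|\le r$ for every choice of signs. Taking $p:=\lfloor c_1n/(2\log r)\rfloor$, we obtain
\[
\E\tr(SS^*)^p\le n\big((C_1\sqrt r)^{2p}+e^{-c_1n}r^{2p}\big)\le2n(C_1\sqrt r)^{2p}.
\]

Expand $\E\tr(BB^*)^p$ and $\E\tr(SS^*)^p$ as sums over closed walks of length $2p$ in the bipartite graph $T_k$. In both sums, only the walks which use every edge an even number of times survive. Each such walk contributes $1$ to the second sum. To the first it contributes the trace of a product of $m\times m$ contractions, which has modulus at most $m$. Therefore
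\[
\E\tr(BB^*)^p\le m\,\E\tr(SS^*)^p .
\]
Markov's inequality now gives $\Prob(\|B\|>2C_1\sqrt r)\le2mn4^{-p}$. This is at most $me^{-cn}$ for a suitable $c>0$ and all large $k$. \qed

\end{document}
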